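\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Aff{{\sf{Aff}}}
\def\GL{{\sf{GL}}}
\def\SO{{\sf{SO}}}
\def\Isom{{\sf{Isom}}}
\def\Homeo{{\sf{Homeo}}}
\def\vol{{\sf{vol}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Crystallographic semigroups are groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semigroups of affine transformations acting properly discontinuously on $\R^n$. One calls such a semigroup crystallographic if the images of some compact set cover $\R^n$. We show that every crystallographic semigroup is a group, as conjectured by Abels and Soifer. In fact, this holds for proper cocompact actions on any Hausdorff space. We find weaker covering conditions which lead to the same conclusion, among them a finite covolume condition. On the other hand, we construct properly discontinuous semigroups of Lorentzian isometries which are not groups, although the images of a ball cover a set of density one.
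\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the role of inverses in the notion of a crystallographic group. Let $X$ be a space and $G$ a group of transformations of $X$, our main example being $X=\R^n$ and $G=\Aff(\R^n)=\GL_n(\R)\ltimes\R^n$. A subgroup of $G$ is crystallographic if its action is properly discontinuous and cocompact. Both conditions make sense for any subset of $G$ which is closed under composition. One is thus led to ask whether there are crystallographic semigroups other than groups. The question is of particular interest when $G$ preserves no distance on $X$, since then even the crystallographic groups are not understood.

Below we recall what is known for groups, and then turn to semigroups and state our results.

\begin{conv}
Semigroups are non-empty, and are not required to contain the identity. Except in Appendix~\ref{Appendix}, they are subsemigroups of groups. Topological spaces and groups are non-empty and Hausdorff. For a set $S$ of transformations of $X$ and subsets $K,C\subset X$, we write
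$$SK:=\bigcup_{s\in S}sK,\qquad S_C:=\{s\in S \mid sC\cap C\neq\emptyset\}.$$
\end{conv}

\subsection{Crystallographic groups}
The Auslander conjecture, which goes back to \cite{Auslander}, asserts that a crystallographic subgroup of $\Aff(\R^n)$ is virtually solvable, i.e.\ has a solvable subgroup of finite index. We will use the following cases.

\begin{theorem}\label{Theorem: groups}
A crystallographic subgroup $\Gamma$ of $\Aff(\R^n)$ is virtually solvable in each of the following situations:
\begin{enumerate}
\item {\sc Euclidean case:} the linear part of $\Gamma$ preserves a positive definite quadratic form.
\item {\sc Small index:} the linear part of $\Gamma$ preserves a quadratic form of signature $(n-1,1)$ or $(n-2,2)$.
\item {\sc Small dimension:} $n\leq 6$.
\end{enumerate}
\end{theorem}

Item (1) is part of Bieberbach's theorem \cite{Bieberbach}. The two signatures in item (2) are treated by Goldman and Kamishima \cite{GK}, and by Abels, Margulis and Soifer \cite{AMS1}, respectively. Item (3) is due to Fried and Goldman \cite{FG} for $n\leq 3$, to Tomanov \cite{Tomanov} for $n\leq 5$, and to Abels, Margulis and Soifer \cite{AMS2} for $n\leq 6$. We refer to \cite{Abels} for a survey.

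\subsection{Crystallographic semigroups}
We use the same definitions as Soifer \cite[Section 1]{Soifer2}.

\begin{definition}\label{Definition: crystallographic}
A semigroup $S$ of homeomorphisms of $X$ acts \emph{properly discontinuously} if $S_C$ is finite for every compact $C\subset X$. It acts \emph{cocompactly} if $SK=X$ for some compact $K\subset X$. It is \emph{crystallographic} if it has both properties.
\end{definition}

Proper discontinuity is much less restrictive for semigroups than for groups. For instance, the translations of $\R$ by $1$ and $\sqrt2$ generate a properly discontinuous semigroup, but a dense group. So one cannot study $S$ simply by passing to the group it generates. Abels and Soifer conjectured that cocompactness removes the difference altogether, see \cite{Soifer1}.

\begin{conj}[Abels--Soifer]\label{Conjecture}
Every crystallographic subsemigroup of $\Aff(\R^n)$ is a group.
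\end{conj}

Special cases are considered by Soifer in \cite{Soifer1,Soifer2}. In particular, he proved the conjecture for semigroups of Euclidean isometries, and \cite{Soifer2} is devoted to the Lorentzian case. As far as we know, the general case has remained open. Our main result settles it, with no assumption on the dimension or the linear part, and without finite generation.

\begin{theorem}\label{Theorem: main}
Every crystallographic semigroup of homeomorphisms of a topological space is a group. In particular, Conjecture~\ref{Conjecture} holds for all $n$.
\end{theorem}

Together with Theorem~\ref{Theorem: groups}, this gives:

\begin{cor}
A crystallographic subsemigroup of $\Aff(\R^n)$ is a virtually solvable group if $n\leq 6$, or if its linear part preserves a quadratic form of signature $(n-k,k)$ with $k\leq 2$.
\end{cor}

More generally, the version of the Auslander conjecture for semigroups is equivalent to the original one. We prove nothing new about the latter.

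\subsection{More general proper actions}
Discreteness plays no role in the proof. Let $G$ be a topological group acting continuously on $X$. We say that a subsemigroup $S\subset G$ acts \emph{properly} if $S_C$ is compact for every compact $C\subset X$. We obtain the following alternative.

\begin{theorem}\label{Theorem: alternative}
Let $S$ be a closed subsemigroup of $G$ acting properly on $X$. Then exactly one of the following holds:
\begin{enumerate}
\item $S$ is a subgroup of $G$.
\item For all compact subsets $K,C\subset X$, there is $a\in S$ such that $a^{-1}C$ is disjoint from $SK$.
\end{enumerate}
\end{theorem}

\begin{remark}[Syndetic semigroups]
The closest earlier statement that we know of is a lemma in the book of Gottschalk and Hedlund \cite[Chapter 2]{GH}: a closed subsemigroup $S\subset G$ which is syndetic, i.e.\ satisfies $SL=G$ for a compact set $L$, is a subgroup. This handles cocompact actions on homogeneous spaces with compact isotropy, such as Euclidean space. It does not apply to Conjecture~\ref{Conjecture}, since a crystallographic semigroup is not syndetic in $\Aff(\R^n)$, and is not known beforehand to be syndetic in the group it generates. Our Lemma~\ref{Lemma: ideals} is an extension of this statement. Its proof is short, and uses a minimal ideal in the manner familiar from the theory of compact semigroups \cite{Numakura,Ellis}.
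\end{remark}

\subsection{Weaker covering conditions}
In the affine setting, Theorem~\ref{Theorem: alternative} shows that one does not have to cover the whole space.

\begin{theorem}\label{Theorem: holes}
Let $S\subset\Aff(\R^n)$ be a properly discontinuous semigroup, and $K\subset\R^n$ a compact set. Then $S$ is a group in each of the following cases:
\begin{enumerate}
\item For some $\ell>0$, the set $SK$ meets every segment of length $\ell$.
\item $S$ preserves the volume, and for some $v>0$, the set $SK$ meets every solid ellipsoid of volume $v$.
\end{enumerate}
\end{theorem}

One may also replace $K$ by a set of finite volume. Here the right hypothesis is no longer proper discontinuity. We say that $S\subset\Aff(\R^n)$ has \emph{bounded multiplicity} if for every compact $C\subset \R^n$,
$$\sup_{x\in\R^n}\#\{s\in S\mid sx\in C\}<\infty .$$
Any subsemigroup of a properly discontinuous group has this property (Remark~\ref{Remark: multiplicity}).

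\begin{theorem}\label{Theorem: covolume}
Let $S\subset\Aff(\R^n)$ be a volume preserving semigroup of bounded multiplicity. Assume that there is a measurable set $D$ such that both $D$ and $\R^n\setminus SD$ have finite volume. Then $S$ is a group.
\end{theorem}

Example~\ref{Example: covolume} shows that this is false for properly discontinuous semigroups, even for finitely generated semigroups of translations.

\subsection{Almost cocompact semigroups}
In view of the last two theorems, one could expect that it is enough for $SK$ to fill most of every large ball. This is not so, already in Minkowski space. We denote by $|p|$ the Euclidean norm of $p\in\R^n$.

\begin{theorem}\label{Theorem: almost}
Let $n\geq 3$, and endow $\R^n=\R^3\times\R^{n-3}$, with coordinates $(x,t,y,z)$, with the Lorentzian form $q=2xy+t^2+|z|^2$. Let $K$ be the closed Euclidean unit ball, and let $\omega:[0,\infty)\to[1,\infty)$ be any continuous function tending to infinity. Then there is a properly discontinuous semigroup $S\subset\Isom(\R^n,q)$ which is not a group, and such that
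$$SK\supset\{p\in\R^n \mid |x(p)|\geq\omega(|p|)\}.$$
If $n\geq 6$, one can moreover arrange that the group generated by $S$ contains a non-abelian free group.
\end{theorem}

Thus the uncovered set lies in a neighborhood of a lightlike hyperplane whose width grows as slowly as we wish. For $\omega(r)=1+\log(1+r)$, the proportion of the ball of radius $r$ about the origin which is covered by $SK$ is $1-O(\log r/r)$.

\subsection*{Organization of the article}
Section~\ref{Section: ideals} contains a criterion for a semigroup to be a group. In Section~\ref{Section: proper} we apply it to proper actions, and prove Theorems \ref{Theorem: alternative}, \ref{Theorem: main} and \ref{Theorem: holes}. Section~\ref{Section: covolume} treats measure preserving actions and Theorem~\ref{Theorem: covolume}. In Section~\ref{Section: examples} we give examples showing the limits of these results, and prove Theorem~\ref{Theorem: almost}. Appendix~\ref{Appendix} extends Theorem~\ref{Theorem: main} to maps which are not assumed to be injective.

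\section{Right ideals}\label{Section: ideals}

\noindent\textbf{Terminology.} A \emph{right ideal} of a semigroup $S$ is a non-empty subset $I\subset S$ with $IS\subset I$. For $a\in S$, the set $aS$ is a right ideal. Every right ideal $I$ contains one of this form, namely $aS$ for any $a\in I$.

\begin{lemma}\label{Lemma: ideals}
Let $S$ be a closed subsemigroup of a topological group $G$. Assume that there is a compact set $F\subset G$ such that $aS\cap F\neq\emptyset$ for every $a\in S$. Then $S$ is a subgroup of $G$.
\end{lemma}

\begin{proof}
\textsc{Step 1: existence of a minimal closed right ideal.} Let $\mathcal I$ be the set of closed right ideals of $S$, ordered by inclusion. It contains $S$. By assumption, every right ideal meets $F$. Let $(I_\lambda)$ be a non-empty chain in $\mathcal I$. The sets $I_\lambda\cap F$ form a chain of non-empty closed subsets of the compact set $F$, so they have a common point. Hence $\bigcap_\lambda I_\lambda$ is non-empty. It is closed and stable under right multiplication by $S$, so it belongs to $\mathcal I$. By Zorn's lemma, $\mathcal I$ has a minimal element $I$.

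\medskip
\noindent\textsc{Step 2: existence of inverses.} Let $a\in I$. The set $aI$ is closed, since left multiplication by $a$ is a homeomorphism of $G$. Moreover, $aI\subset IS\subset I$ and $(aI)S\subset aI$. So $aI\in\mathcal I$, and minimality gives
\begin{equation}\label{Eq: minimal}
aI=I\qquad\text{for all } a\in I.
\end{equation}
In particular, $a=ab$ for some $b\in I$. As $G$ is a group, $b=1$. Thus $1\in I$, and $S=1\cdot S\subset I$, i.e.\ $I=S$. Now \eqref{Eq: minimal} says that $1\in aS$ for every $a\in S$, that is, $a^{-1}\in S$.
\end{proof}

We will mostly apply the lemma to a group $G$ with the discrete topology. Then every subsemigroup is closed, and the assumption is that some finite set meets all the sets $aS$.

\section{Proper actions}\label{Section: proper}

\subsection{Cocompact semigroups}

\begin{proof}[Proof of Theorem~\ref{Theorem: alternative}]
If $S$ is a group, then $a^{-1}K\subset SK$ for all $a\in S$, so (2) fails for $C=K\neq\emptyset$.

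Assume that $S$ is not a group, and let $K,C\subset X$ be compact. Since the action is proper, $F:=S_{K\cup C}$ is compact. By Lemma~\ref{Lemma: ideals}, there is $a\in S$ with $aS\cap F=\emptyset$. For each $s\in S$, the element $as$ then lies in $S\setminus F$, hence $asK\cap C=\emptyset$. Applying $a^{-1}$ and taking the union over $s$, we get $SK\cap a^{-1}C=\emptyset$.
\end{proof}

\begin{cor}\label{Corollary: cocompact}
Let $S$ be a closed subsemigroup of $G$ acting properly on $X$. If $SK=X$ or $S^{-1}K=X$ for some compact set $K\subset X$, then $S$ is a group.
\end{cor}

\begin{proof}
If $SK=X$, then case (2) of Theorem~\ref{Theorem: alternative} fails when $C$ is a point, so $S$ is a group. For the other assertion, note that $(S^{-1})_C=(S_C)^{-1}$ for any $C$. Hence $S^{-1}$ is again a closed subsemigroup acting properly, and the first assertion applies to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem: main}]
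Endow $G=\Homeo(X)$ with the discrete topology. Then every subsemigroup is closed, and it acts properly if and only if it acts properly discontinuously. So the theorem is a special case of Corollary~\ref{Corollary: cocompact}.
\end{proof}

\begin{remark}[Finiteness at one point]
The argument uses very little of the proper discontinuity. Let $S$ be a semigroup of permutations of a set $X$, and $K\subset X$ a subset with $SK=X$. If there is a single point $x\in X$ for which $F=\{s\in S\mid x\in sK\}$ is finite, then $S$ is a group. Indeed, $aSK=X$ for any $a\in S$, so $aS$ meets $F$.
\end{remark}

\subsection{The uncovered set of an affine semigroup}
Let $B_r\subset\R^n$ denote the closed Euclidean ball of radius $r$ about the origin.

\begin{lemma}\label{Lemma: norm}
Let $S\subset\Aff(\R^n)$, $n\geq1$, be properly discontinuous. For any $a\in S$ and $r>0$, the ellipsoid $a^{-1}B_r$ contains a segment of length $2r$.
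\end{lemma}

\begin{proof}
Let $A$ be the linear part of $a$. The longest axis of $a^{-1}B_r$ has length $2r\|A^{-1}\|$, where $\|\cdot\|$ is the operator norm. Suppose that $\|A^{-1}\|<1$. Then $a^{-1}$ is a strict contraction, so it has infinite order and fixes a point $p$. The powers $a^k$, $k\geq1$, are then infinitely many elements of $S_{\{p\}}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem: holes}]
Suppose that $S$ is not a group. By Theorem~\ref{Theorem: alternative}, applied to $\Aff(\R^n)$ with the discrete topology, for each $r>0$ there is $a\in S$ such that $a^{-1}B_r$ is disjoint from $SK$. In case (1), take $r=\ell/2$; this contradicts Lemma~\ref{Lemma: norm}. In case (2), choose $r$ with $\vol(B_r)=v$. Then $a^{-1}B_r$ is an ellipsoid of volume $v$ which misses $SK$, again a contradiction.
\end{proof}

\section{Semigroups of finite covolume}\label{Section: covolume}

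For measure preserving actions, the finite set needed in Lemma~\ref{Lemma: ideals} is provided by a convergent series.

\begin{proposition}\label{Proposition: measure}
Let $G$ be the group of bimeasurable measure preserving bijections of a measure space $(X,m)$, and $S\subset G$ a countable subsemigroup. Assume that there are measurable sets $B,D\subset X$ of finite measure and $N>0$ such that
\begin{itemize}
\item $m(X\setminus SD)<m(B)$,
\item $\#\{s\in S\mid sx\in B\}\leq N$ for almost every $x\in D$.
\end{itemize}
Then $S$ is a group.
\end{proposition}

\begin{proof}
For $s\in S$, put $w(s):=m(sD\cap B)=m(D\cap s^{-1}B)$. Then
$$\sum_{s\in S}w(s)=\int_D\#\{s\in S\mid sx\in B\}\,dm(x)\leq N\,m(D)<\infty.$$
Set $c:=m(B)-m(X\setminus SD)>0$, and choose a finite set $F\subset S$ such that $\sum_{s\in S\setminus F}w(s)<c$.

Let $a\in S$. The complement of $aSD$ is $a(X\setminus SD)$, which has the same measure as $X\setminus SD$. Therefore
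$$\sum_{s\in aS}w(s)\geq m(aSD\cap B)\geq m(B)-m(X\setminus SD)=c.$$
Consequently, $aS$ is not contained in $S\setminus F$. We conclude by Lemma~\ref{Lemma: ideals}, with the discrete topology on $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem: covolume}]
The semigroup $S$ is countable, being the union of the finite sets $\{s\in S\mid s(0)\in B_k\}$, $k\geq1$. Apply Proposition~\ref{Proposition: measure} to the Lebesgue measure, taking for $B$ a closed ball of volume greater than $\vol(\R^n\setminus SD)$.
\end{proof}

\begin{remark}\label{Remark: multiplicity}
Suppose that $S$ is contained in a properly discontinuous group $\Gamma$, and let $C$ be compact. If $s_0x\in C$ and $sx\in C$, then $ss_0^{-1}\in\Gamma_C$. Hence at most $\#\Gamma_C$ elements of $S$ send a given point into $C$, and $S$ has bounded multiplicity.
\end{remark}

\section{Semigroups which are not groups}\label{Section: examples}

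We begin with two simple examples. The first one shows that, unlike for Euclidean isometries, proper discontinuity cannot be replaced by discreteness in Theorem~\ref{Theorem: main}.

\begin{example}
The maps $(x,y)\mapsto(x+ky+a,\,y+b)$, with $a,b,k\in\Z$ and $k\geq0$, form a closed discrete subsemigroup of $\Aff(\R^2)$. It preserves the area, and acts cocompactly since it contains the integer translations. It is not a group.
\end{example}

\begin{example}[Finite covolume]\label{Example: covolume}
Let $S=\{k+l\sqrt2\mid k,l\in\Z,\ k,l\geq0\}$ act on $\R$ by translations. The action is properly discontinuous, and $S$ is not a group. Fix $\delta>0$. The non-negative integer multiples of $\sqrt2$ are dense in $\R/\Z$, so for each $j\geq1$ finitely many of the intervals $l\sqrt2+[0,2^{-j}\delta]$ cover $\R/\Z$. Hence $S+[0,2^{-j}\delta]$ contains a half-line $[r_j,\infty)$. The set
$$D:=\bigcup_{j\geq1}\big(-r_j-j+[0,2^{-j}\delta]\big)$$
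has length at most $\delta$, and $S+D$ contains $[-j,\infty)$ for every $j$. Thus $S+D=\R$.
\end{example}

\subsection{A family of Lorentzian isometries}
The rest of the section is concerned with Theorem~\ref{Theorem: almost}, whose notation we keep. It is convenient to construct $S^{-1}$ rather than $S$. For $\varepsilon>0$, real numbers $\sigma,\alpha,b$, and a Euclidean isometry $\theta$ of $\R^{n-3}$, consider the affine map
\begin{equation}\label{Eq: u}
u(x,t,y,z)=\Big(\varepsilon x,\ t-\sigma x-\alpha,\ \varepsilon^{-1}\big(y+\sigma t-\tfrac12\sigma^2x-b\big),\ \theta(z)\Big).
\end{equation}
It is an isometry of $q$, because $2x(y+\sigma t-\frac12\sigma^2x)+(t-\sigma x)^2=2xy+t^2$.

\begin{lemma}\label{Lemma: properness}
Let $(u_i)_{i\in J}$ be a non-empty family of maps of the form \eqref{Eq: u}, whose parameters satisfy $\varepsilon_i\leq\frac12$ and $\alpha_i\geq1$. Assume that for every $r>0$, the two sets
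$$\{i\in J\mid \alpha_i\leq r\}\qquad\text{and}\qquad\{i\in J\mid r|\sigma_i|>\alpha_i\}$$
are finite. Then the semigroup $T$ generated by the $u_i$ acts properly discontinuously on $\R^n$, and does not contain the identity.
\end{lemma}

\begin{proof}
Every element of $T$ multiplies the coordinate $x$ by a factor in $(0,\frac12]$, so $1\notin T$.

Let $C$ be compact, and choose $R>0$ such that $|x|\leq R$ and $|t|\leq R$ on $C$. The set $J_0:=\{i\in J\mid 2R|\sigma_i|>\alpha_i\}$ is finite. Let $M\geq0$ be an upper bound for $|\sigma_i|$, $i\in J_0$. Suppose that $u=u_{i_k}\cdots u_{i_1}$ sends a point $p_0\in C$ into $C$, and put $p_j:=u_{i_j}(p_{j-1})$ for $1\leq j\leq k$. Then $|x(p_{j-1})|\leq2^{1-j}R$. So $|\sigma_{i_j}x(p_{j-1})|$ is at most $2^{1-j}MR$ if $i_j\in J_0$, and at most $\alpha_{i_j}/2$ otherwise. In both cases,
$$t(p_{j-1})-t(p_j)=\alpha_{i_j}+\sigma_{i_j}x(p_{j-1})\geq\tfrac12\alpha_{i_j}-2^{1-j}MR.$$
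Summing over $j$ and using $t(p_0)-t(p_k)\leq2R$, we obtain
$$\alpha_{i_1}+\dots+\alpha_{i_k}\leq4R(1+M).$$
As $\alpha_i\geq1$, this bounds $k$. It also confines the indices $i_j$ to a finite subset of $J$. Hence $T_C$ is finite.
\end{proof}

\subsection{Covering a set of density one}

\begin{proof}[Proof of Theorem~\ref{Theorem: almost}]
Denote by $P$ the closed set $\{p\in\R^n\mid |x(p)|\geq\omega(|p|)\}$.

\medskip
\noindent\textsc{Step 1: covering a neighborhood of a point.} Let $p=(x_0,t_0,y_0,z_0)\in P$, so that $|x_0|\geq1$. Let $u_p$ be the map \eqref{Eq: u} with parameters
\begin{gather*}
\varepsilon_p=\frac1{2|x_0|},\qquad \alpha_p=1+|p|,\qquad \sigma_p=\frac{t_0-\alpha_p}{x_0},\\
b_p=y_0+\sigma_pt_0-\tfrac12\sigma_p^2x_0,\qquad \theta_p(z)=z-z_0 .
\end{gather*}
Then $u_p(p)=(\pm\frac12,0,0,0)$ is an interior point of $K$, and so $u_p^{-1}K$ is a neighborhood of $p$. We have $\varepsilon_p\leq\frac12$ and $\alpha_p\geq1$. Since $|t_0|\leq\alpha_p$, we also have
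\begin{equation}\label{Eq: slope}
|\sigma_p|\leq\frac{2\alpha_p}{\omega(|p|)}.
\end{equation}

\noindent\textsc{Step 2: choice of the generators.} For each integer $j\geq0$, the compact set $P_j:=\{p\in P\mid j\leq|p|\leq j+1\}$ is covered by the sets $u_p^{-1}K$ with $p$ in some finite subset $Q_j\subset P_j$. The union $Q$ of the $Q_j$ has finite intersection with every bounded set. Let $r>0$. The inequality $\alpha_p\leq r$ bounds $|p|$. By \eqref{Eq: slope}, the inequality $r|\sigma_p|>\alpha_p$ implies $\omega(|p|)<2r$, which also bounds $|p|$. Thus the family $(u_p)_{p\in Q}$ satisfies the finiteness conditions of Lemma~\ref{Lemma: properness}.

We add to this family two maps $v_1,v_2$ of the form \eqref{Eq: u}, with $\varepsilon=\frac12$, $\alpha=1$, $\sigma=b=0$, and isometries $\theta_1,\theta_2$ of $\R^{n-3}$. If $n\geq6$, we choose $\theta_1,\theta_2$ to be free generators of a free subgroup of $\SO(3)\subset\SO(n-3)$. Otherwise we take both to be the identity. The enlarged family satisfies all the assumptions of Lemma~\ref{Lemma: properness}. Let $T$ be the semigroup it generates, and $S:=T^{-1}$.

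\medskip
\noindent\textsc{Step 3: conclusion.} Since $S_C=(T_C)^{-1}$, the semigroup $S$ is properly discontinuous. It does not contain the identity, so it is not a group. It contains $u_p^{-1}$ for all $p\in Q$, whence $SK\supset P$. Finally, any relation between $v_1$ and $v_2$ holds also between $\theta_1$ and $\theta_2$. So for $n\geq6$, the elements $v_1,v_2$ generate a free group of rank two.
\end{proof}

\appendix

\section{Semigroups of surjective maps}\label{Appendix}

Definition~\ref{Definition: crystallographic} makes sense for any semigroup of maps from $X$ to itself. Without further assumptions, Theorem~\ref{Theorem: main} then fails: the translations $x\mapsto x+k$ together with the constant maps $x\mapsto k$, $k\in\Z$, form a crystallographic semigroup on $\R$. However, injectivity does not have to be assumed.

\begin{proposition}
Let $S$ be a semigroup of continuous surjective maps $X\to X$ with compact fibers. If $S$ acts properly discontinuously and cocompactly, then $S$ is a group of homeomorphisms.
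\end{proposition}

\begin{proof}
Let $K$ be compact with $SK=X$. For $a\in S$, surjectivity gives $aSK=X$, so $aS$ meets the finite set $S_K$. As in Step 1 of the proof of Lemma~\ref{Lemma: ideals}, it follows that $S$ has a minimal right ideal $I$. Fix $f\in I$, and let $C$ be a fiber of $f$. It is compact and non-empty.

Let $s\in S$. The right ideal $fsS$ is contained in $I$, hence equal to $I$. So $f=fu$, where $u=st$ for some $t\in S$. Then $fu^k=f$ for all $k\geq1$, and therefore $u^kC\subset C$. Since $S_C$ is finite, there are $k,m\geq1$ with $u^mu^k=u^k$. As $u^k$ is surjective, $u^m=(st)^m$ is the identity. Thus $S$ contains the identity, and each of its elements has a right inverse in $S$. Such a semigroup is a group.
\end{proof}

\end{document}
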